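\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Hypercontractivity and entropy decay for affine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semigroup of a subcritical affine process on $\R_{\geq0}^m\times\R^n$ in the $L^p$-spaces of its invariant measure, under a Kalman rank condition and without Feller's boundary condition. For affine diffusions we prove an analogue of Nelson's theorem: up to an arbitrarily small loss in time and exponent, the semigroup is bounded from $L^p$ to $L^q$ exactly when it is bounded on exponential functions, which is a condition on the Riccati flow. We deduce a necessary and sufficient criterion for hypercontractivity and show that it also characterizes uniform exponential decay of the relative entropy. The criterion can fail. There are elliptic three-factor models, exponentially ergodic in total variation, whose entropy contraction coefficient equals one at all times. We also prove hypercontractivity for a large class of affine jump-diffusions with exponential moments, including multi-type branching processes with immigration. In all hypercontractive cases we determine the spectrum and the exact rate of convergence. The proofs rest on a Harnack inequality and a sharp lower bound for the invariant measure.
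\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction and main results}

\subsection{Affine processes}

Affine processes form a class that contains both Ornstein-Uhlenbeck (OU) type processes and continuous-state branching processes with immigration (CBI), as well as many standard models for interest rates and stochastic volatility. We work in the setting of Duffie, Filipovi\'c and Schachermayer \cite{DFS}, with the parametrization of Friesen, Jin, Kremer and R\"udiger \cite{FJKR}.

Let $D=\R_{\geq0}^m\times\R^n$ with $d=m+n\geq1$. The index sets $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$ label blocks of vectors and matrices, and points of $D$ are written as $z=(x,y)$. We denote by $|\cdot|$ the Euclidean norm, by $\mathbf e_i$ the unit vectors and by $\one$ the vector $(1,\dots,1)\in\R^m$. Inequalities between vectors hold componentwise. Finally, $e_u(z)=\e^{\la u,z\ra}$.

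\begin{defn}
A tuple $(a,\alpha,b,\beta,\nu,\mu)$ is \emph{admissible} if

(i) $a,\alpha_1,\dots,\alpha_m$ are positive semidefinite $d\times d$-matrices, the rows of $a$ with index in $I$ vanish, and so do the rows of $\alpha_i$ with index in $I\setminus\{i\}$;

(ii) $\nu,\mu_1,\dots,\mu_m$ are measures on $D\setminus\{0\}$ such that $1\wedge|\xi|^2+1\wedge|\xi_I|$ is $\nu$-integrable and $|\xi|\wedge|\xi|^2+\sum_{k\in I\setminus\{i\}}\xi_k$ is $\mu_i$-integrable;

(iii) $b\in D$, $\beta\in\R^{d\times d}$, $\beta_{IJ}=0$, and $\beta_{ki}\geq\int\xi_k\,\mu_i(\dd\xi)$ for distinct $i,k\in I$.
\end{defn}

To such parameters one associates the operator
\begin{align*}
\mathcal Af(z)&=\la b+\beta z,\nabla f(z)\ra+\operatorname{tr}\Big(\Big(a+\sum_{i\in I}x_i\alpha_i\Big)\nabla^2f(z)\Big)\\
&\quad+\int\big(f(z+\xi)-f(z)-\la\xi_J,\nabla_Jf(z)\ra1_{\{|\xi|\leq1\}}\big)\nu(\dd\xi)\\
&\quad+\sum_{i\in I}x_i\int\big(f(z+\xi)-f(z)-\la\xi,\nabla f(z)\ra\big)\mu_i(\dd\xi).
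\end{align*}
Define $F$ and $R$ by $\mathcal Ae_u(z)=(F(u)+\la R(u),z\ra)e_u(z)$. Thus $R_J(u)=\beta_{JJ}^\top u_J$ and
\begin{align*}
F(u)&=\la u,au\ra+\la b,u\ra+\int\big(\e^{\la u,\xi\ra}-1-\la u_J,\xi_J\ra1_{\{|\xi|\leq1\}}\big)\nu(\dd\xi),\\
R_i(u)&=\la u,\alpha_iu\ra+(\beta^\top u)_i+\int\big(\e^{\la u,\xi\ra}-1-\la u,\xi\ra\big)\mu_i(\dd\xi),\qquad i\in I.
\end{align*}
The generalized Riccati equations are
\begin{equation}\label{eq:riccati}
\partial_t\psi(t,u)=R(\psi(t,u)),\qquad\psi(0,u)=u,\qquad\phi(t,u)=\int_0^tF(\psi(s,u))\,\dd s.
\end{equation}

\begin{thm}[\cite{DFS,KM,JKR}]\label{thm:known}
Let the parameters be admissible.
\begin{enumerate}
\item[(a)] There is a unique conservative Feller semigroup $(P_t)_{t\geq0}$ whose generator has $C_c^\infty(D)$ as a core and equals $\mathcal A$ there. Whenever $u\in\mathbb C^d$ and $e_u$ is bounded on $D$,
\begin{equation}\label{eq:affine}
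P_te_u(z)=\exp\big(\phi(t,u)+\la\psi(t,u),z\ra\big).
\end{equation}
\item[(b)] Formula \eqref{eq:affine} also holds for $u\in\R^d$ if \eqref{eq:riccati} has a solution on $[0,t]$ that stays in the interior of the set where $F$ and $R$ are finite. If $\nu=0$, $\mu=0$ and $P_te_u(z)<\infty$ for one interior point $z$ of $D$, then such a solution exists.
\item[(c)] If all eigenvalues of $\beta$ have negative real parts and $\int_{|\xi|>1}\log|\xi|\,\nu(\dd\xi)<\infty$, then $P_t(z,\cdot)$ converges weakly to the unique invariant law $\pi$, and $\pi(e_u)=\exp\int_0^\infty F(\psi(s,u))\,\dd s$ for $u\in\mathrm i\R^d$.
\end{enumerate}
\end{thm}

We write $Z=(X,Y)$ for the corresponding process and call it an \emph{affine diffusion} if $\nu=0$ and $\mu=0$. The following assumptions are in force throughout.
\begin{enumerate}
\item[(A1)] All eigenvalues of $\beta$ have negative real parts, and $\alpha_{i,ii}>0$, $b_i>0$ for $i\in I$.
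\item[(A2)] The smallest $\beta_{JJ}$-invariant subspace containing the ranges of
\[
\sigma_0=a_{JJ}\qquad\text{and}\qquad\sigma_i=\alpha_{i,JJ}-\alpha_{i,Ji}\,\alpha_{i,iJ}/\alpha_{i,ii},\quad i\in I,
\]
is $\R^n$.
\item[(A3)] $\int_{|\xi|>1}\e^{\varepsilon|\xi|}\,(\nu+\mu_1+\dots+\mu_m)(\dd\xi)<\infty$ for some $\varepsilon>0$.
\end{enumerate}
Conditions (A1) and (A2) are weaker than the corresponding hypotheses of \cite{FJKR}, where $b_i>m\alpha_{i,ii}$ and the rank condition is imposed on $\sigma_0$ alone. In particular, $X$ may hit the boundary. We denote by $\V$ the smallest $\beta_{JJ}$-invariant subspace containing the ranges of $\sigma_1,\dots,\sigma_m$. It consists of the directions reached by the stochastic volatility.

Convergence to $\pi$ has been studied in Wasserstein distances \cite{FJR} and in total variation \cite{ChenLi,FJKR,Li,MSV,ZG}. For Gaussian OU processes much more is known: the exact range of $L^p$-$L^q$ boundedness \cite{Nelson,CMG}, the exponential decay of relative entropy \cite{AE} and the spectrum \cite{MPP}. The aim of this work is to find out which of these properties hold for affine processes.

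\subsection{Boundedness from $L^p$ to $L^q$}

Let $\|\cdot\|_p$ be the norm of $L^p(\pi)$ and $\|\cdot\|_{p\to q}$ the operator norm from $L^p(\pi)$ to $L^q(\pi)$. Put
\[
\Lambda(u)=\log\pi(e_u),\qquad\M=\{u\in\R^d:\Lambda(u)<\infty\}.
\]
For an affine diffusion, $\M$ is the basin of attraction of the origin for the Riccati flow; see \cite{GK,JKX} and Lemma \ref{lem:riccati}. Testing $P_t$ on exponentials gives the quantity
\[
\mathcal N(t,p,q)=\sup_{u\in\M}\frac{\|P_te_{u/p}\|_q}{\|e_{u/p}\|_p}
=\sup_{u\in\M}\exp\Big(\phi(t,u/p)+\frac1q\Lambda\big(q\psi(t,u/p)\big)-\frac1p\Lambda(u)\Big).
\]
Clearly $\mathcal N(t,p,q)\leq\|P_t\|_{p\to q}$. Our first main result is a converse.

\begin{thm}\label{thm:nelson}
Let $Z$ be an affine diffusion, $t>0$ and $1<p<q<\infty$. If $\mathcal N(t,p,q)<\infty$, then $\|P_{\tilde t}\|_{\tilde p\to q}<\infty$ for all $\tilde t>t$ and $\tilde p>p$. Hence the sets
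\[
\{(t,p,q):\|P_t\|_{p\to q}<\infty\}\qquad\text{and}\qquad\{(t,p,q):\mathcal N(t,p,q)<\infty\}
\]
have the same interior.
\end{thm}

The proof is given in Section \ref{sec:nelson}. For $m=0$, the condition $\mathcal N(t,p,q)<\infty$ is Nelson's condition, in the non-symmetric form of \cite{CMG}. That Gaussian kernels can be tested on Gaussian functions is the theme of Lieb's work \cite{Lieb}. For the Cox-Ingersoll-Ross (CIR) process, that is $m=d=1$, the condition reads $\e^{t\beta}\leq(p-1)/(q-1)$, and hypercontractivity is classical \cite{Kor}. Harnack inequalities for generalized CIR models appear in \cite{HZ}. To our knowledge, no description of the $L^p$-$L^q$ range was available for interacting factors with $m\geq1$, where $\pi$ is in general neither explicit nor reversible.

\subsection{Hypercontractivity and entropy decay}

We call $(P_t)$ \emph{hypercontractive} if for all $1<p<q<\infty$ there is a $t$ with $\|P_t\|_{p\to q}=1$. Let $H(\rho|\pi)$ be the relative entropy and
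\[
\eta(t)=\sup\Big\{\frac{H(\rho P_t|\pi)}{H(\rho|\pi)}:0<H(\rho|\pi)<\infty\Big\}.
\]
This coefficient is at most one and submultiplicative. So either it decays exponentially or it equals one for all $t$. Let $\M_J=\{u_J:u\in\M\}$.

\begin{thm}\label{thm:criterion}
For an affine diffusion the following are equivalent:
\begin{enumerate}
\item[(a)] $\|P_t\|_{p\to q}<\infty$ for some $t>0$ and some $1<p<q<\infty$;
\item[(b)] $(P_t)$ is hypercontractive;
\item[(c)] $\eta(t)\leq C\e^{-ct}$ for some $c,C>0$;
\item[(d)] $\e^{t\beta_{JJ}^\top}\M_J\subset\frac12\M_J$ for some $t>0$.
\end{enumerate}
\end{thm}

Condition (d) involves only $\alpha$ and $\beta$. It holds when $\M_J$ is bounded and when $\M_J=\R^n$, that is, when the tails in $y$ are all exponential or all Gaussian. In between it is a real restriction. With one volatility factor it can be made explicit.

\begin{thm}\label{thm:onefactor}
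Let $Z$ be an affine diffusion with $m=1$, and suppose that $\beta_{JJ}$ has real eigenvalues. Put $k=\beta_{J1}+(\beta_{JJ}-\beta_{11})\alpha_{1,J1}/\alpha_{1,11}\in\R^n$. Then $(P_t)$ is hypercontractive if and only if there is a $\kappa>0$ such that
\[
\beta_{JJ}k+\kappa k\in\V\quad\text{and all eigenvalues of }\beta_{JJ}|_\V\text{ are smaller than }-\kappa/2.
\]
\end{thm}

Both theorems are proved in Section \ref{sec:criterion}. As an example take $b_1>1$, $\kappa_1,\kappa_2>0$, independent Brownian motions $W,B^1,B^2$, and
\begin{align*}
\dd X&=(b_1-X)\,\dd t+\sqrt{2X}\,\dd W,\\
\dd Y^1&=(X-\kappa_1Y^1)\,\dd t+\dd B^1,\\
\dd Y^2&=-\kappa_2Y^2\,\dd t+\sqrt{1+X}\,\dd B^2.
\end{align*}
This diffusion is elliptic in the interior of $D$. It satisfies the hypotheses of \cite{FJKR}, so it is exponentially ergodic in total variation for all $\kappa_1,\kappa_2$. By Theorem \ref{thm:onefactor} it is hypercontractive if and only if $2\kappa_2>\kappa_1$. If $2\kappa_2\leq\kappa_1$, then $\eta(t)=1$ for every $t$. Informally, a large burst of volatility can be read off from the ratio $(Y^2)^2/Y^1$, and the drift does not reduce this ratio.

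\subsection{Jumps, spectrum and rate of convergence}

Our last result allows jumps. We identify $\pi$ with the operator $f\mapsto\pi(f)$ and list the eigenvalues of $\beta$, with multiplicity, as $\lambda_1,\dots,\lambda_d$.

\begin{thm}\label{thm:jumps}
\begin{enumerate}
\item[(a)] If $\V=\R^n$, in particular if $n=0$, then $(P_t)$ is hypercontractive.
\item[(b)] Suppose that $(P_t)$ is hypercontractive and let $1<p<\infty$. Then $\eta(t)$ decays exponentially, and $P_t$ is compact on $L^p(\pi)$ for large $t$. The spectrum of its generator is
\[
\{l_1\lambda_1+\dots+l_d\lambda_d:l\in\mathbb N_0^d\},
\]
and all generalized eigenfunctions are polynomials. Moreover,
\[
c\|\e^{t\beta}\|\leq\|P_t-\pi\|_{p\to p}\leq C\|\e^{t\beta}\|,\qquad
\Big\|\frac{\dd P_t(z,\cdot)}{\dd\pi}-1\Big\|_p\leq C_z\|\e^{t\beta}\|
\]
for $t\geq1$ and $z\in D$, with positive constants independent of $t$.
\end{enumerate}
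\end{thm}

Part (a) covers multi-type CBI processes and mean-reverting Heston-type models with jumps. Some moment condition is needed for it. Indeed, $P_t$ acts bijectively on affine functions, so hypercontractivity fails if $\pi$ has a moment of some order $p>1$ but not moments of all orders. Spectral results for one-dimensional CBI processes go back to Ogura \cite{Ogura}; see also \cite{CLP}. Stannat \cite{Stannat} compares rates of convergence in several function spaces for superprocesses with immigration.

We leave two questions open: whether Theorem \ref{thm:nelson} has a counterpart with jumps, and whether an $L^2$ spectral gap survives when condition (d) fails.

\subsection{Structure of the work}

Section \ref{sec:harnack} contains a Harnack inequality, from which Theorem \ref{thm:jumps} is derived in Section \ref{sec:jumps}. Passing from a Harnack inequality to hypercontractivity is a method of F.-Y. Wang \cite{Wang97,Wang17}. It requires lower bounds for $\pi$, and Section \ref{sec:lower} provides one with the sharp exponent for diffusions. Sections \ref{sec:nelson} and \ref{sec:criterion} combine these tools with an analysis of the Riccati flow. The letters $c,C$ denote positive constants that may change from line to line.

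\section{A Harnack inequality}\label{sec:harnack}

\subsection{Main statement}

\begin{thm}\label{thm:harnack}
Let $s>0$ and $p>1$. There is a constant $C$ such that, for all Borel functions $f\geq0$ and all $z,h\in D$ with $h_I\geq\one$,
\[
(P_sf(z))^p\leq\e^{C(1+|h|^2)}P_s(f^p)(z+h).
\]
If $\V=\R^n$, the factor on the right can be replaced by $\exp(C|h|^2/\min_{i\in I}h_i)$.
\end{thm}

Let $(Q_t)$ be the affine semigroup with parameters $(0,\alpha,0,\beta,0,\mu)$. By \eqref{eq:affine}, for $z,h\in D$,
\begin{equation}\label{eq:branching}
P_t(z+h,\cdot)=P_t(z,\cdot)*Q_t(h,\cdot),\qquad Q_t(z+h,\cdot)=Q_t(z,\cdot)*Q_t(h,\cdot).
\end{equation}
As in the couplings of \cite{ChenLi,Li}, we shall require the additional population to die out. It leaves a trace in the $y$-component, which we remove by a Gaussian change of measure.

\subsection{Technical lemmas}

The matrix $\alpha_i^\circ=\alpha_i-(0\oplus\sigma_i)$ is positive semidefinite of rank one. Let $(X,Y^\circ)$ be affine with parameters $(0,\alpha^\circ,b,\beta,\nu,\mu)$, let $\mathcal G$ be the $\sigma$-field it generates, and let $B$ be an independent Brownian motion. With $\sigma(x)=\sigma_0+\sum_{i\in I}x_i\sigma_i$, put
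\[
Y_t=Y^\circ_t+\int_0^t\e^{(t-r)\beta_{JJ}}\sqrt{2\sigma(X_r)}\,\dd B_r.
\]
By It\^o's formula, $(X,Y)$ solves the martingale problem for $\mathcal A$, so it is a version of $Z$. Given $\mathcal G$, the vector $Y_s$ is Gaussian with mean $Y^\circ_s$ and covariance
\[
\Sigma=2\int_0^s\e^{(s-r)\beta_{JJ}}\sigma(X_r)\e^{(s-r)\beta_{JJ}^\top}\dd r.
\]
The same construction applies to $(Q_t)$, with $\sigma_0$ omitted.

\begin{lem}\label{lem:negative}
For $i\in I$ and $r_0<r_1$, all negative moments of $\int_{r_0}^{r_1}X^i_r\,\dd r$ are bounded uniformly in the starting point. The same holds for all positive moments of $\|\Sigma^{-1}\|$.
\end{lem}

\begin{proof}
By admissibility there is a $K$ such that, for $v\geq0$,
\[
F(-v\mathbf e_i)\leq-b_iv,\qquad R_i(-v\mathbf e_i)\leq K(v+v^2),\qquad R_j(-v\mathbf e_i)\leq0\quad(j\in I\setminus\{i\}).
\]
For $\lambda\geq1$ let $v(r)=\varepsilon\sqrt\lambda\,(r_1-r)$. If $\varepsilon$ is small, independently of $\lambda$, then $-\dot v+K(v+v^2)\leq\lambda$ on $[r_0,r_1]$. Hence
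\[
\exp\Big(-\lambda\int_{r_0}^rX^i_t\,\dd t-v(r)X^i_r+b_i\int_{r_0}^rv(t)\,\dd t\Big)
\]
is a supermartingale. This gives $\E\exp(-\lambda\int_{r_0}^{r_1}X^i_r\,\dd r)\leq\e^{-c\sqrt\lambda}$, and the first claim follows.

For a unit vector $w\in\R^n$ put $g_i^w(r)=|\sigma_i^{1/2}\e^{(s-r)\beta_{JJ}^\top}w|^2$, $0\leq i\leq m$. By (A2) these functions do not all vanish on $[0,s]$. By compactness and equicontinuity, there are $c>0$ and a finite partition of $[0,s]$ into intervals $\Delta_l$ such that, for every $w$, some $g_i^w$ is at least $c$ on some $\Delta_l$. Therefore $\|\Sigma^{-1}\|\leq C+C\sum_{i,l}(\int_{\Delta_l}X^i_r\,\dd r)^{-1}$.
\end{proof}

\begin{lem}\label{lem:extinction}
For the process with semigroup $(Q_t)$ started at $z$ we have $\Prb(X_s=0)\geq\e^{-C|x|}$. Moreover, there are $r_0\in(0,s)$ and $c,C>0$ such that, if $z=\theta\mathbf e_i$ with $i\in I$ and $\theta\in[1,2]$, the event
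\begin{equation}\label{eq:event}
\big\{X_s=0,\quad X^i\geq\tfrac12\text{ on }[0,r_0],\quad|Y^\circ_s|+\|\Sigma\|\leq C\big\}
\end{equation}
has probability at least $c$.
\end{lem}

\begin{proof}
For $v\geq0$ and $j\in I$ we have $R_j(-v\one,0)\geq cv^2-Kv$. Let $v(r)=K'/(s+\delta-r)$ with $\delta\in(0,1)$. If $K'$ is large, independently of $\delta$, then $\dot v\leq cv^2-Kv$ on $[0,s]$. So $\exp(-v(r)\la\one,X_r\ra)$ is a bounded submartingale, and $\delta\to0$ gives the first claim.

The probability that the second condition in \eqref{eq:event} fails tends to zero as $r_0\to0$, by right-continuity. This is uniform in $\theta$, since $X$ is stochastically increasing in $\theta$ by \eqref{eq:branching}. The probability that the third condition fails tends to zero as $C\to\infty$, because first moments are bounded uniformly in $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:harnack}}

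\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Let $Z$ start at $z$. For each $i\in I$ take $\lfloor h_i\rfloor$ copies of the $Q$-process started at $(h_i/\lfloor h_i\rfloor)\mathbf e_i$, all independent of each other and of $Z$. Let $\widetilde Z$ be their sum plus the deterministic path $(0,\e^{t\beta_{JJ}}h_J)$. By \eqref{eq:branching}, $Z_s+\widetilde Z_s$ has law $P_s(z+h,\cdot)$.

Let $\widetilde{\mathcal G}$ be generated by the $\sigma$-fields $\mathcal G$ of all the copies. Given $\widetilde{\mathcal G}$, the vector $\widetilde Y_s$ is Gaussian, say with mean $w$ and covariance $\widetilde\Sigma$. Let $E\in\widetilde{\mathcal G}$ be the event that every copy satisfies \eqref{eq:event}. Then $\Prb(E)\geq\e^{-C|h|}$. On $E$ we have $\widetilde X_s=0$, $|w|+\|\widetilde\Sigma\|\leq C|h|$, and
\[
\Sigma+\widetilde\Sigma\geq G_0+\sum_{i\in I}\lfloor h_i\rfloor G_i,\qquad G_i=\int_0^{r_0}\e^{(s-r)\beta_{JJ}}\sigma_i\,\e^{(s-r)\beta_{JJ}^\top}\dd r.
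\]
By (A2) and analyticity, $\sum_{i=0}^mG_i$ is positive definite. If $\V=\R^n$, so is $\sum_{i=1}^mG_i$. Hence $\la w,(\Sigma+\widetilde\Sigma)^{-1}w\ra\leq C\Xi$ on $E$, where $\Xi=1+|h|^2$ in general and $\Xi=|h|^2/\min_{i\in I}h_i$ if $\V=\R^n$. In both cases $\Xi\geq\max\{1,|h|\}$.

The centred Gaussian density with covariance $\Sigma$ is at most $\Delta^{1/2}$ times the one with covariance $\Sigma+\widetilde\Sigma$, where
\[
\Delta=\frac{\det(\Sigma+\widetilde\Sigma)}{\det\Sigma}\leq\big(1+C|h|\,\|\Sigma^{-1}\|\big)^n\quad\text{on }E.
\]
Shifting the second Gaussian by $w$ and using H\"older's inequality, we obtain on $E$
\[
\E[f(Z_s)\mid\mathcal G]\leq\Delta^{1/2}\,\e^{C\Xi}\,\E\big[f^p(Z_s+\widetilde Z_s)\mid\mathcal G\vee\widetilde{\mathcal G}\big]^{1/p}.
\]
Take conditional expectations given $\widetilde{\mathcal G}$, and apply H\"older's inequality and Lemma \ref{lem:negative}. This yields $(P_sf(z))^p\leq\e^{C\Xi}\,\E[f^p(Z_s+\widetilde Z_s)\mid\widetilde{\mathcal G}]$ on $E$. Integrating over $E$ completes the proof.
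\end{proof}

\section{Hypercontractivity and spectrum of jump-diffusions}\label{sec:jumps}

\subsection{Technical lemmas}

Let $\Pol_l$ be the space of polynomials of degree at most $l$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] There is a $\delta>0$ such that $P_te_u(z)\leq C\exp(C\e^{-ct}|z|)$ for $|u|\leq\delta$ and $t\geq0$. In particular, $\M$ contains a neighbourhood of the origin. Moreover, $P_t$ preserves $\Pol_l$ and acts on $\Pol_l/\Pol_{l-1}$ by $g\mapsto g\circ\e^{t\beta}$.
\item[(b)] For all $r\geq1$ we have $\pi\{z:x\geq r\one,\ |z|\leq Cr\}\geq\e^{-Cr}$.
\item[(c)] For $p>1$ and $z\in D$ we have $P_1|f|(z)\leq C_z\|f\|_p$. No nonzero polynomial vanishes $\pi$-almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (A3), $F$ and $R$ are analytic near the origin, where they vanish, and the derivative of $R$ there is $\beta^\top$. Linear stability gives $|\psi(t,u)|\leq C\e^{-ct}|u|$ for small $u$, and Theorem \ref{thm:known}(b) gives the bound. Letting $t\to\infty$ shows that $\Lambda(u)<\infty$. The last claim follows by differentiating \eqref{eq:affine} at $u=0$.

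(b) By Theorem \ref{thm:known}(c), $\pi$ is the $m$-fold convolution of the invariant law belonging to $(a/m,\alpha,b/m,\beta,\nu/m,\mu)$. By Lemma \ref{lem:negative}, that law charges each set $\{x_i>0\}$. Hence $\pi\{x\geq r_0\one\}>0$ for some $r_0>0$.

Under $Q_1(r_0\mathbf e_i,\cdot)$, the coordinate $x_i$ is infinitely divisible, with positive mean and an atom at zero. It is therefore unbounded, and
\[
\varrho=\prod_{i\in I}Q_1(r_0\mathbf e_i,\{x_i\geq2r_0\})>0.
\]
Invariance and \eqref{eq:branching} give $\pi\{x\geq2jr_0\one\}\geq\varrho^j\pi\{x\geq jr_0\one\}$ for $j\in\mathbb N$. Iterating along powers of two, we find $\pi\{x\geq r\one\}\geq\e^{-Cr}$ for $r\geq1$. By (a), the set $\{|z|>C'r\}$ has at most half of this mass if $C'$ is large.

(c) By (b), some bounded set of positive $\pi$-measure consists of points $z+h$ with $h_I\geq\one$. Integrating Theorem \ref{thm:harnack} over it gives the bound. If a polynomial $g$ vanishes $\pi$-almost everywhere, then $P_1g=0$ on $D$. So $g=0$, since $P_1$ is invertible on $\Pol_l$ by (a).
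\end{proof}

In the next proof, the identification of the spectrum follows \cite{MPP}. The passage from a bounded to a contractive operator is a standard centring argument, see \cite{Wang17}. That hypercontractivity at a single time implies entropy contraction is also known, see \cite{Salez}.

\begin{prop}\label{prop:consequences}
Suppose that $\|P_t\|_{p\to q}<\infty$ for some $t>0$ and some $1<p<q<\infty$. Then $(P_t)$ is hypercontractive, and the conclusions of Theorem \ref{thm:jumps}(b) hold.
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} Interpolate with the contractions on $L^1$ and $L^\infty$, and iterate. This shows that for all $1<p<q<\infty$ we have $\|P_t\|_{p\to q}<\infty$ when $t$ is large. Let $f_j\to0$ weakly in $L^p(\pi)$. Then $P_{t+1}f_j$ tends to zero pointwise by Lemma \ref{lem:basic}(c), and it is bounded in $L^q(\pi)$. So it tends to zero in $L^p(\pi)$, and $P_{t+1}$ is compact.

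\emph{Step 2: spectrum.} We use the spectral theory of eventually compact semigroups \cite[Section V.3]{EN}. The spectrum of the generator consists of eigenvalues of finite algebraic multiplicity. Each half-plane $\{\operatorname{Re}\lambda\geq-\gamma\}$ contains finitely many of them, and on the complementary spectral subspace the semigroup is $O(\e^{-\gamma t})$.

Every spectral projection preserves $\Pol_l$ and has finite rank. Polynomials are dense in $L^p(\pi)$, because $\pi$ has exponential moments. Hence the range of the projection consists of polynomials. Lemma \ref{lem:basic}(a) and (c) now identify the spectrum.

Put $\gamma_0=-\max_j\operatorname{Re}\lambda_j$. The eigenvalues on $\Pol_l/\Pol_1$ have real parts at most $-2\gamma_0$. So the spectral subspace for $\{\operatorname{Re}\lambda\geq-3\gamma_0/2\}$ lies in $\Pol_1$. On affine functions with mean zero, $P_t$ acts as $\e^{t\beta^\top}$, and $\|\e^{t\beta}\|\geq\e^{-\gamma_0t}$. This proves the two-sided bound for $\|P_t-\pi\|_{p\to p}$. The bound for the density follows by duality from
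\[
|P_tf(z)-\pi(f)|\leq C_z\|P_{t-1}f-\pi(f)\|_{p/(p-1)}.
\]

\emph{Step 3: norm one.} By Steps 1 and 2, $\|P_t-\pi\|_{2\to4}\leq\frac12$ for large $t$. Write a real function as $f=\bar f+g$ with $\bar f=\pi(f)$. Then
\[
\|P_tf\|_4^4\leq\bar f^4+8\bar f^2\|P_tg\|_4^2+3\|P_tg\|_4^4\leq(\bar f^2+\|g\|_2^2)^2=\|f\|_2^4.
\]
Interpolation and iteration give hypercontractivity.

\emph{Step 4: entropy.} For the same $t$ and bounded $g$, Jensen's inequality and the variational formula for entropy give
\[
\rho(P_tg)\leq\tfrac12\rho\big(\log(P_t\e^{g/2})^4\big)\leq\tfrac12H(\rho|\pi)+\tfrac12\log\|P_t\e^{g/2}\|_4^4\leq\tfrac12H(\rho|\pi)+\log\pi(\e^g).
\]
Hence $\eta(t)\leq\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jumps}}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Part (b) is contained in Proposition \ref{prop:consequences}. For (a), fix $z$ and put $r=2(1+|z|)$. Every point of the set in Lemma \ref{lem:basic}(b) has the form $z+h$ with $h_I\geq\frac r2\one$ and $|h|\leq Cr$. We integrate the second form of Theorem \ref{thm:harnack}, with exponent $2$, over this set. For $p\geq2$ this gives
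\[
|P_1f(z)|^p\leq\big(P_1|f|^{p/2}(z)\big)^2\leq\e^{C(1+|z|)}\|f\|_p^p,
\]
where $C$ does not depend on $p$. For large $p$, the function $\e^{C|z|/p}$ is dominated by a sum of $2d$ exponentials $e_u$ with $|u|\leq\delta$. By Lemma \ref{lem:basic}(a),
\[
|P_{t+1}f(z)|\leq C\|f\|_p\exp(C\e^{-ct}|z|).
\]
For large $t$ the right-hand side belongs to $L^{2p}(\pi)$, and Proposition \ref{prop:consequences} applies.
\end{proof}

\section{Estimate on the invariant measure}\label{sec:lower}

From now on $Z$ is an affine diffusion. As in \cite{FM}, we replace $y$ by $y-\sum_{i\in I}x_i\alpha_{i,Ji}/\alpha_{i,ii}$. This change of variables preserves $D$, $\beta_{II}$, $\beta_{JJ}$, the $\sigma_i$, the set $\M_J$ and the class of exponential functions. If $m=1$, it turns $\beta_{J1}$ into the vector $k$ of Theorem \ref{thm:onefactor}. Writing $\alpha_{ii}=\alpha_{i,ii}$, we may therefore assume that
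\begin{align*}
\dd X^i_t&=(b_I+\beta_{II}X_t)_i\,\dd t+\sqrt{2\alpha_{ii}X^i_t}\,\dd W^i_t,\\
\dd Y_t&=(b_J+\beta_{JI}X_t+\beta_{JJ}Y_t)\,\dd t+\sqrt{2\sigma(X_t)}\,\dd B_t
\end{align*}
with independent Brownian motions. Put $A(x)=\operatorname{diag}(\alpha_{ii}x_i)\oplus\sigma(x)$. The matrices $\e^{t\beta_{II}}$ have nonnegative entries, so $\omega=\int_0^\infty\e^{t\beta_{II}^\top}\one\,\dd t$ has positive components. It satisfies $\beta_{II}^\top\omega=-\one$.

\subsection{Main statement}

Let $\Lambda^*(z)=\sup_u\{\la u,z\ra-\Lambda(u)\}$ be the Cram\'er transform of $\pi$. Since $\Lambda$ is finite near the origin,
\begin{equation}\label{eq:coercive}
|z|\leq C(1+\Lambda^*(z)).
\end{equation}

\begin{thm}\label{thm:lower}
There are constants $C$ and $N_0$ such that, for $z=(x,y)\in D$ and every finite $N\geq\max\{N_0,\Lambda^*(z)+1\}$,
\[
\pi\big\{z'\in D:x'\geq x+\one,\ |z'-z|\leq CN^{2/5}\big\}\geq\exp(-N-CN^{9/10}).
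\]
\end{thm}

Two features matter later. The coefficient of $N$ is one, and the radius is $o(\sqrt N)$. The proof is a lower bound of Freidlin-Wentzell type. Its reference path is the mean of a tilted stationary process, and the affine structure bounds the action of this path by an entropy.

\subsection{The mean path}

\begin{lem}\label{lem:path}
Let $\Lambda^*(z)+1\leq N<\infty$. There are $T\in[\sqrt N,2\sqrt N]$, an absolutely continuous path $\zeta:[-T,0]\to D$ and a measurable function $\theta:[-T,0]\to\R^d$ such that
\begin{equation}\label{eq:control}
\dot\zeta=b+\beta\zeta+2A(\zeta_I)\theta,\qquad\int_{-T}^0\la\theta,A(\zeta_I)\theta\ra\,\dd r\leq N,
\end{equation}
and
\[
|\zeta(0)-z|\leq1,\qquad|\zeta_I(-T)|\leq C\sqrt N,\qquad\sup|\zeta|+\int_{-T}^0|\zeta_I|\,\dd r\leq CN.
\]
\end{lem}

\begin{proof}
Consider the infimum of $H(\rho|\pi)$ over all laws $\rho$ with bounded $\pi$-density and a prescribed mean. It is a convex function of the mean, and its conjugate is $\Lambda$. By the Fenchel-Moreau theorem, its lower semicontinuous envelope is $\Lambda^*$. So there is such a law $\rho$ with $H(\rho|\pi)\leq N$ whose mean is within distance one of $z$.

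Let $\Prb$ be the law of the stationary process on $[-2\sqrt N,0]$, and put
\[
\mathbb Q=\frac{\dd\rho}{\dd\pi}(Z_0)\,\Prb,\qquad\zeta(r)=\E_{\mathbb Q}Z_r.
\]
Then $H(\mathbb Q|\Prb)\leq N$. Hence $\Lambda^*(\zeta(r))\leq N$, and $|\zeta(r)|\leq CN$ by \eqref{eq:coercive}.

Let $M$ be the martingale part of $Z$ under $\Prb$. For bounded deterministic $g$, the variable $\exp(\int\la g,\dd M\ra-\int\la g,A(X)g\ra\,\dd r)$ has $\Prb$-expectation at most one. Since $A$ is affine, the entropy inequality gives
\[
\E_{\mathbb Q}\int\la g,\dd M\ra\leq N+\int\la g,A(\zeta_I)g\ra\,\dd r.
\]
The left-hand side is linear in $g$. By scaling and the Riesz representation theorem, it equals $2\int\la g,A(\zeta_I)\theta\ra\,\dd r$ for some $\theta$ with $\int\la\theta,A(\zeta_I)\theta\ra\,\dd r\leq N$. Taking indicator functions for $g$ proves \eqref{eq:control} on $[-2\sqrt N,0]$.

Finally, Young's inequality gives
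\[
\frac{\dd}{\dd r}\la\omega,\zeta_I\ra\leq C-\frac12\la\one,\zeta_I\ra+C\la\theta,A(\zeta_I)\theta\ra.
\]
Thus $\int_{-2\sqrt N}^0|\zeta_I|\,\dd r\leq CN$, and some $T\in[\sqrt N,2\sqrt N]$ satisfies $|\zeta_I(-T)|\leq C\sqrt N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $T,\zeta,\theta$ from Lemma \ref{lem:path} and put $\ell=N^{2/5}$. Write the integral in \eqref{eq:control} as $S_I+S_J$, according to the two blocks of $A$.

\emph{Step 1: the starting point.} By Lemma \ref{lem:basic}(b), the set
\[
U_0=\{z^0\in D:x^0\geq\zeta_I(-T)+\ell\one,\ |z^0|\leq C\sqrt N\}
\]
has $\pi$-measure at least $\e^{-C\sqrt N}$. Start $Z$ at time $-T$ from $z^0\in U_0$, and define
\[
\gamma(r)=\zeta_I(r)+\ell\one+\e^{(r+T)\beta_{II}}\big(x^0-\zeta_I(-T)-\ell\one\big).
\]
Then $\gamma(-T)=x^0$, $\gamma\geq\zeta_I+\ell\one$ and $\int_{-T}^0|\gamma|\,\dd r\leq CN$. Let $E$ be the event that $|X^i-\gamma_i|<\ell/2$ on $[-T,0]$ for all $i\in I$. On $E$,
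\begin{equation}\label{eq:tube}
X_r\geq\zeta_I(r)+\tfrac\ell2\one,\qquad|X_r-\zeta_I(r)|\leq C\ell+C\sqrt N\,\e^{-c(r+T)}.
\end{equation}
In particular, $X_0\geq x+\one$ and $|X_0-x|\leq C\ell$ if $N_0$ is large.

\emph{Step 2: the probability of $E$.} Let $\tau$ be the first time at which $|X^i-\gamma_i|=\ell/2$ for some $i$. Up to $\tau$ put
\[
\vartheta_i=\frac{\dot\gamma_i-(b_I+\beta_{II}X)_i}{\sqrt{2\alpha_{ii}X^i}},
\]
and put $\vartheta_i=0$ afterwards. The numerator equals $2\alpha_{ii}\zeta_i\theta_i+O(\ell)$, and $X^i\geq\zeta_i+\ell/2$. The inequality $(u+v)^2/(s+t)\leq u^2/s+v^2/t$ gives $\frac12\vartheta_i^2\leq\alpha_{ii}\zeta_i\theta_i^2+C\ell$. Hence, almost surely,
\[
\frac12\int_{-T}^0|\vartheta|^2\,\dd r\leq S:=S_I+CN^{9/10}.
\]

Let $\widetilde\Prb$ be the measure whose density $L$ is the stochastic exponential of $\int\la\vartheta,\dd W\ra$. Under $\widetilde\Prb$, the processes $X^i-\gamma_i$ stopped at $\tau$ are orthogonal continuous martingales with quadratic variations at most $CN$. By Knight's theorem \cite[Section V.1]{RY}, they are time changes of independent Brownian motions. The small ball estimate for Brownian motion gives
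\[
\widetilde\Prb(E)\geq\exp(-CN/\ell^2)=\exp(-CN^{1/5}).
\]
For $\varkappa>1$ we have $\E L^\varkappa\leq\e^{\varkappa(\varkappa-1)S}$, so H\"older's inequality yields $\Prb(E)\geq\widetilde\Prb(E)^{\varkappa/(\varkappa-1)}\e^{-\varkappa S}$. With $\varkappa=1+N^{-1/5}$ we obtain
\begin{equation}\label{eq:probE}
\Prb(E)\geq\exp(-S_I-CN^{9/10}).
\end{equation}

\emph{Step 3: the real components.} Given $X$, the vector $Y_0$ is Gaussian with mean and covariance
\[
\bar Y=\e^{T\beta_{JJ}}y^0+\int_{-T}^0\e^{-r\beta_{JJ}}(b_J+\beta_{JI}X_r)\,\dd r,\qquad
\Sigma=2\int_{-T}^0\e^{-r\beta_{JJ}}\sigma(X_r)\e^{-r\beta_{JJ}^\top}\dd r.
\]
Put $v=2\int_{-T}^0\e^{-r\beta_{JJ}}\sigma(\zeta_I)\theta_J\,\dd r$. On $E$, \eqref{eq:control} and \eqref{eq:tube} give $|\bar Y+v-\zeta_J(0)|\leq C\ell$. Also, $\Sigma$ is invertible, $\|\Sigma\|\leq CN$ and $\sigma(X_r)\geq\sigma(\zeta_I(r))$. The last inequality implies
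\[
\tfrac12\la v,\Sigma^{-1}v\ra=\sup_g\big\{\la g,v\ra-\tfrac12\la g,\Sigma g\ra\big\}\leq S_J.
\]
By the Cameron-Martin formula and the symmetry of the unit ball, on $E$,
\[
\Prb\big(|Y_0-\bar Y-v|\leq1\mid X\big)\geq\e^{-S_J}\,\Prb\big(|Y_0-\bar Y|\leq1\mid X\big)\geq cN^{-n/2}\e^{-S_J}.
\]
Combine this with \eqref{eq:probE}, integrate over $z^0\in U_0$, and use the invariance of $\pi$ together with $S_I+S_J\leq N$.
\end{proof}

\section{Boundedness from $L^p$ to $L^q$}\label{sec:nelson}

\subsection{The Riccati flow}

Write $u\preceq v$ if $u_I\leq v_I$ and $u_J=v_J$. For fixed $J$-component, the Riccati system is cooperative. So the comparison principle holds: if $\dot g\succeq R(g)$ and $g(0)\succeq u$, then $g(t)\succeq\psi(t,u)$, and likewise with the order reversed. In particular, as long as the solutions exist,
\begin{equation}\label{eq:compare}
\e^{t\beta^\top}u\preceq\psi(t,u),\qquad\psi(t,\lambda u)\preceq\lambda\psi(t,u)\quad(0\leq\lambda\leq1).
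\end{equation}
The set $\M$ is convex, and $u\preceq v$ implies $\Lambda(u)\leq\Lambda(v)$.

\begin{lem}\label{lem:riccati}
\begin{enumerate}
\item[(a)] We have $u\in\M$ if and only if $\psi(t,u)$ exists for all $t$ and tends to zero. In this case $\psi(t,u)\in\M$ and $\Lambda(u)=\phi(t,u)+\Lambda(\psi(t,u))$.
\item[(b)] For $u\in\M$, $t\geq0$ and $i\in I$,
\[
-C|u|\leq\psi_i(t,u)\leq C(1+|u|^{1/2}),\qquad\phi(t,u)\leq C(|u_J|+|u_J|^2)+Ct(1+|u|^{1/2}).
\]
\item[(c)] There is a $c_0>0$ such that $\Lambda(u)\geq c_0|u_J|^2-C|u|$ on $\M$.
\item[(d)] We have $\Lambda(v)\leq C(1+|v_I|+|v_J|^2)$ on $\frac12\M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $u\in\M$. By Lemma \ref{lem:basic}(b), $\pi$ charges the interior of $D$, so $P_te_u$ is finite at some interior point. Theorem \ref{thm:known}(b) gives global existence, and invariance gives the identity. By Theorem \ref{thm:known}(c) and approximation by bounded continuous functions, $P_te_u\to\pi(e_u)$ in $L^1(\pi)$. Since $\pi$ is not carried by a hyperplane, $\psi(t,u)\to0$. The converse follows from the same identity, because $\M$ is a neighbourhood of the origin.

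(b) The lower bound follows from \eqref{eq:compare}. It implies $\dot\psi_i\geq\alpha_{ii}\psi_i^2+\beta_{ii}\psi_i-C|u|$. If $\psi_i$ ever exceeded a large multiple of $1+|u|^{1/2}$, it would blow up. The bound for $\phi$ follows since $\psi_J(t,u)=\e^{t\beta_{JJ}^\top}u_J$.

(c) The mean of $\pi$ is $\bar z=-\beta^{-1}b$, and $\bar x$ has positive components. We have $\partial_t(\phi+\la\psi,\bar z\ra)=\la\psi,A(\bar x)\psi\ra$. By (a), Jensen's inequality and (A2),
\[
\Lambda(u)\geq\phi(1,u)+\la\psi(1,u),\bar z\ra\geq\la u,\bar z\ra+\int_0^1\la\psi_J,\sigma(\bar x)\psi_J\ra\,\dd t\geq\la u,\bar z\ra+c_0|u_J|^2.
\]

(d) Let $v=u/2$ with $u\in\M$. Choose $t=C\log(2+|u|)$ so that $|\e^{t\beta^\top}u|\leq1$. Then $u'=\psi(t,u)\in\M$ satisfies $u'_I\geq-\one$ and $|u'_J|\leq1$. By (b), applied to $u'$ at time zero, $|u'|\leq C$. So $u'/2$ lies in a fixed compact subset of the interior of $\M$. Hence $\Lambda(\psi(t,v))\leq\Lambda(u'/2)\leq C$. The claim follows from (a) and the bound for $\phi(t,v)$.
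\end{proof}

\subsection{Proof of Theorem \ref{thm:nelson}}

The theorem is the case $L=0$ of the following statement.

\begin{prop}\label{prop:synthesis}
Let $t>0$, $1<p<q<\infty$ and $L\geq0$, and put $\Lambda_L(u)=\Lambda(u)+L|u_I|$. Suppose that
\begin{equation}\label{eq:test}
\|P_te_{u/p}\|_q\leq C\,\e^{\Lambda_L(u)/p},\qquad u\in\M.
\end{equation}
Then $\|P_{t+s}\|_{\tilde p\to q}<\infty$ for all $s>0$ and $\tilde p>p$.
\end{prop}

\begin{proof}
We may increase $L$. By Lemma \ref{lem:riccati}(c), we can therefore assume that
\begin{equation}\label{eq:LambdaL}
\Lambda_L(u)\geq\tfrac{c_0}2|u_J|^2+|u_I|-C,\qquad u\in\M.
\end{equation}
Put $z_0=(2L\one,0)$. Lemma \ref{lem:riccati}(b) gives $u_i\leq C(1+|u|^{1/2})$ for $u\in\M$ and $i\in I$. Consequently, for $u\in\M$ and $z\in D$,
\begin{equation}\label{eq:shift}
\la u,z_0\ra+L|u_I|\leq C(1+|u_J|^{1/2}),\qquad\la u,z\ra\leq C|z|(1+|u_J|+|u_I|^{1/2}).
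\end{equation}

\emph{Step 1: almost maximizers.} Fix $z\in D$. By \eqref{eq:LambdaL} and \eqref{eq:shift}, every $u$ with $\la u,z+z_0\ra-\Lambda(u)\geq-1$ satisfies
\begin{equation}\label{eq:maximizer}
|u_I|+|u_J|^2\leq C(1+|z|^2).
\end{equation}
Hence $N_z=\Lambda^*(z+z_0)$ is finite. Choose $u$ that attains this supremum up to $1$. By \eqref{eq:shift} and \eqref{eq:maximizer},
\begin{equation}\label{eq:value}
\la u,z\ra-\Lambda_L(u)\geq N_z-C(1+|z|^{1/2}).
\end{equation}

\emph{Step 2: a pointwise bound.} Apply Theorem \ref{thm:lower} at $z+z_0$ with $N=N_0+N_z+1$. Every point of the resulting set has the form $z+h$ with $h_I\geq\one$ and $|h|\leq CN^{2/5}$. Integrating Theorem \ref{thm:harnack} over this set gives
\begin{equation}\label{eq:pointwise}
|P_sf(z)|\leq C\|f\|_{\tilde p}\exp\big((N_z+CN_z^{9/10})/\tilde p\big).
\end{equation}

\emph{Step 3: domination by exponentials.} Define
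\[
G(z)=\int_\M\e^{(\la w,z\ra-\Lambda_L(w))/p}\,(1+|w|)^{-d-1}\,\dd w.
\]
Minkowski's inequality and \eqref{eq:test} show that $\|P_tG\|_q<\infty$. Fix $\lambda\in(p/\tilde p,1)$, and fix $\delta>0$ such that $\Lambda_L(v)\leq1$ for $|v|\leq\delta$. If $w=\lambda u+(1-\lambda)v$ with $|v|\leq\delta/(1+|z|)$, convexity gives
\[
\la w,z\ra-\Lambda_L(w)\geq\lambda\big(\la u,z\ra-\Lambda_L(u)\big)-C.
\]
Restricting the integral to these $w$ and using \eqref{eq:maximizer} and \eqref{eq:value}, we find
\[
G(z)\geq c(1+|z|)^{-3d-2}\exp\big(\lambda N_z/p-C|z|^{1/2}\big).
\]
Now $|z|\leq C(1+N_z)$ by \eqref{eq:coercive}, and $\lambda/p>1/\tilde p$. So \eqref{eq:pointwise} implies $|P_sf|\leq C\|f\|_{\tilde p}\,G$. Applying $P_t$ completes the proof.
\end{proof}

\section{The criterion for hypercontractivity}\label{sec:criterion}

\subsection{Proof of Theorem \ref{thm:criterion}}

Condition (d) concerns a linear flow on $\R^n$. We first transfer it to the Riccati flow by gluing two solutions into a supersolution.

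\begin{lem}\label{lem:gluing}
If condition (d) holds, there are arbitrarily large $T$ such that $\psi(T,u/2)\in\frac18\M$ for all $u\in\M$.
\end{lem}

\begin{proof}
Iterating (d), we find $t_1$ with $\e^{t_1\beta_{JJ}^\top}\M_J\subset\frac18\M_J$. Given $u\in\M$, choose $\tilde u\in\M$ with $\tilde u_J=8\e^{t_1\beta_{JJ}^\top}u_J$. The functions
\[
\psi^1(r)=\psi(t_1+r,u),\qquad\psi^2(r)=\tfrac18\psi(r,\tilde u)
\]
have the same $J$-component, and both satisfy $\dot\psi^j\succeq R(\psi^j)$.

For small $\varepsilon>0$ let $\chi(r)=\cos^2(\varepsilon r)$, and let $r_1$ be its first positive zero. Put $\bar\psi=\chi\psi^1+(1-\chi)\psi^2$ and $\Delta=\psi^1-\psi^2$. Since $\dot\chi^2=4\varepsilon^2\chi(1-\chi)$, we have for $i\in I$
\[
\partial_r\bar\psi_i\geq R_i(\bar\psi)+\chi(1-\chi)\alpha_{ii}\Delta_i^2+\dot\chi\Delta_i\geq R_i(\bar\psi)-\delta,\qquad\delta=\frac{\varepsilon^2}{\min_j\alpha_{jj}}.
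\]
Let $g=\frac12\bar\psi+\delta(\omega,0)$. By the convexity of $R_i$ and $\beta_{II}^\top\omega=-\one$,
\[
R_i(g)\leq\tfrac12R_i(\bar\psi)-\delta+2\alpha_{ii}\delta^2\omega_i^2\leq\dot g_i,
\]
provided that $\delta$ is small. Also $g(0)\succeq\psi(t_1,u/2)$ by \eqref{eq:compare}. With $T=t_1+r_1$, the comparison principle gives
\[
\psi(T,u/2)\preceq g(r_1)=\tfrac1{16}\psi(r_1,\tilde u)+\delta(\omega,0).
\]
For small $\delta$ the right-hand side lies in $\frac1{16}\M+\frac1{16}\M=\frac18\M$. The time $T$ does not depend on $u$, and it tends to infinity as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Proposition \ref{prop:consequences} shows that (a) implies (b) and that (b) implies (c).

Assume (c), and choose $t$ with $\eta(t)\leq\frac12$. Let $u\in\M$, and let $\rho$ have a bounded $\pi$-density and mean $z_\rho$. The mean of $\rho P_t$ is $\bar z+\e^{t\beta}(z_\rho-\bar z)$. Hence
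\[
\la u,\bar z+\e^{t\beta}(z_\rho-\bar z)\ra\leq\Lambda(u)+H(\rho P_t|\pi)\leq\Lambda(u)+\tfrac12H(\rho|\pi).
\]
So $\la2\e^{t\beta^\top}u,z_\rho\ra-H(\rho|\pi)$ is bounded above in $\rho$, which means that $2\e^{t\beta^\top}u\in\M$. Taking $J$-components gives (d).

Assume (d), and let $T$ be as in Lemma \ref{lem:gluing}. Let $p\geq2$, $q=2p$, $u\in\M$ and $v=\psi(T,u/p)$. By \eqref{eq:compare}, $v\preceq\frac2p\psi(T,u/2)$, so $qv\in\frac12\M$. Moreover, $|v_I|\leq C(1+|u|/p)$ and $|v_J|\leq C\e^{-cT}|u_J|/p$. Lemma \ref{lem:riccati}(b) and (d) give
\[
p\log\|P_Te_{u/p}\|_q=p\,\phi(T,u/p)+\tfrac12\Lambda(qv)\leq C(p^{-1}+\e^{-cT})|u_J|^2+C_T(p+|u|),
\]
where $C$ depends on neither $T$ nor $p$. Choose $T$ and $p$ so large that the coefficient of $|u_J|^2$ is at most $c_0/2$. By Lemma \ref{lem:riccati}(c), the right-hand side is then at most $\Lambda(u)+L|u_I|+C'$ for suitable $L$ and $C'$. This is \eqref{eq:test}, and Proposition \ref{prop:synthesis} yields (a).
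\end{proof}

\subsection{One volatility factor}

Let $m=1$ and $\kappa_0=-\beta_{11}$. For $w\in\R^n$ and $t\in\R$ put
\[
w_t=\e^{t\beta_{JJ}^\top}w,\qquad V_w(t)=\la k,w_t\ra+\la w_t,\sigma_1w_t\ra.
\]
If $u_J=w$, the Riccati equation reads $\dot\psi_1=\alpha_{11}\psi_1^2-\kappa_0\psi_1+V_w$. Let $|w|_\V$ be the length of the orthogonal projection of $w$ onto $\V$. Fix a nonzero function $f\in C_c^\infty(0,1)$ and put $\delta_0=\kappa_0^2/(4\alpha_{11})$.

\begin{lem}\label{lem:sturm}
If $V_w\leq\delta_0$ on $[0,\infty)$, then $w\in\M_J$. Conversely, every $w\in\M_J$ satisfies
\begin{equation}\label{eq:form}
\int_0^1\la k,w_t\ra f(t)^2\,\dd t+c|w|_\V^2\leq C.
\end{equation}
\end{lem}

\begin{proof}
If $V_w\leq\delta_0$, the solution with $\psi_1(0)=0$ stays below $\kappa_0/(2\alpha_{11})$. Thus $\dot\psi_1\leq-\frac{\kappa_0}2\psi_1+V_w$ whenever $\psi_1\geq0$. Together with \eqref{eq:compare} and $V_w(t)\to0$, this shows that $\psi_1(t)\to0$. So $(0,w)\in\M$.

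If $w\in\M_J$, there is a global solution $\psi_1$, and integration by parts gives
\[
\int V_wf^2\,\dd t=\int\big(\psi_1f(\kappa_0f-2\dot f)-\alpha_{11}\psi_1^2f^2\big)\dd t\leq\int\frac{(\kappa_0f-2\dot f)^2}{4\alpha_{11}}\,\dd t.
\]
The quadratic form $\int\la w_t,\sigma_1w_t\ra f^2\,\dd t$ vanishes exactly on $\V^\perp$, so it is at least $c|w|_\V^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onefactor}]
\emph{Sufficiency.} Choose $\gamma\in(\kappa/2,\kappa)$ such that $|w_t|_\V\leq C\e^{-\gamma t}|w|_\V$ for $t\geq0$. Since $\beta_{JJ}k+\kappa k\in\V$, variation of constants gives
\[
\big|\la k,w_t\ra-\e^{-\kappa t}\la k,w\ra\big|\leq C\e^{-\gamma t}|w|_\V,\qquad t\geq0.
\]
For $w\in\M_J$, inequality \eqref{eq:form} therefore implies $\la k,w\ra\leq C-c|w|_\V^2$. Hence
\[
V_{2w}(t)\leq\e^{-\kappa t}(C-c|w|_\V^2)+C\e^{-\gamma t}|w|_\V+C\e^{-2\gamma t}|w|_\V^2.
\]
As $2\gamma>\kappa$, the right-hand side is at most $C\e^{-\kappa t}+C\e^{-(2\gamma-\kappa)t}$ for large $t$, uniformly in $w\in\M_J$. By Lemma \ref{lem:sturm}, $2w_t\in\M_J$ for large $t$. This is condition (d).

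\emph{Necessity.} Suppose that (d) holds at time $t_1$. Let $w$ satisfy $V_w\leq\delta_0$ on the whole real line. Then $w_{-jt_1}\in\M_J$ for every $j\in\mathbb N$, and (d) gives $2^jw\in\M_J$. By \eqref{eq:form},
\begin{equation}\label{eq:obstruction}
|w|_\V=0\qquad\text{and}\qquad\int_0^1\la k,w_t\ra f(t)^2\,\dd t\leq0.
\end{equation}

Let $\mathsf m$ be the minimal polynomial of the class of $k$ in $\R^n/\V$ under the map induced by $\beta_{JJ}$. Its roots are negative. As $w$ ranges over $\V^\perp$, the functions $V_w(t)=\la k,w_t\ra$ range over all solutions of $\mathsf m(\dd/\dd t)V=0$.

If $\deg\mathsf m\geq2$, these solutions include $t\e^{-\kappa_1t}$ or $\e^{-\kappa_1t}-\e^{-\kappa_2t}$ for some $0<\kappa_1<\kappa_2$. Both functions are bounded above on $\R$ and positive on $(0,\infty)$. A small multiple contradicts \eqref{eq:obstruction}. If $\deg\mathsf m=0$, then $k\in\V$, and every small $\kappa>0$ has the required properties.

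It remains to consider $\mathsf m(s)=s+\kappa$. Then $k\notin\V$ and $\beta_{JJ}k+\kappa k\in\V$. Suppose that $\beta_{JJ}|_\V$ has an eigenvalue $-\kappa'$ with $0<\kappa'\leq\kappa/2$. The space $\V+\R k$ is invariant. Choose $w^1$ whose restriction to this space is a left eigenvector of $\beta_{JJ}$ with eigenvalue $-\kappa'$. Since $\kappa'\neq\kappa$, we have $|w^1|_\V>0$. Choose also $w^0\in\V^\perp$ with $\la k,w^0\ra=1$. For $\varepsilon>0$ put
\[
K=\varepsilon|\la k,w^1\ra|+\varepsilon^2\la w^1,\sigma_1w^1\ra,\qquad w=\varepsilon w^1-Kw^0.
\]
Then
\[
V_w(t)=\varepsilon\la k,w^1\ra\e^{-\kappa't}+\varepsilon^2\la w^1,\sigma_1w^1\ra\e^{-2\kappa't}-K\e^{-\kappa t}.
\]
This is nonpositive for $t\leq0$ and at most $K$ for $t\geq0$. For small $\varepsilon$ we thus have $V_w\leq\delta_0$ on $\R$ and $|w|_\V>0$, which contradicts \eqref{eq:obstruction}.
\end{proof}

\end{document}
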